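\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\vol}{vol}

\title{Extending valuations from polytopes\\ by linear changes of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hinderer, Hug and Weil proved that every strongly flag-continuous valuation on convex polytopes extends continuously to all convex bodies. We give a one-page proof that uses only linear algebra and the classical area measures: such a valuation is a finite sum of integrals against area measures of linear images of the polytope. We also give short proofs of their two companion results, a counterexample and a local Steiner formula. As a by-product, we obtain a translation invariant valuation that is Hausdorff continuous on polytopes but has no continuous extension to convex bodies.
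\end{abstract}

\section{Introduction}

Let $d\ge3$. Let $\K$ be the space of non-empty compact convex sets in $\R^d$ with the Hausdorff metric, and $\PP$ the dense subset of polytopes. For a face $F$ of $P\in\PP$, let $\bar F$ be the linear subspace parallel to $F$, let $N(P,F)\subset\bar F^\perp$ be the normal cone, and put $n(P,F)=N(P,F)\cap S^{d-1}$. We write $G(d,j)$ for the Grassmannian, $\Pi_E$ for the orthogonal projection onto $E$, and $V_j$ for the $j$-th intrinsic volume.

Fix $0\le j\le d-1$ and let $Z=\{(u,E)\in S^{d-1}\times G(d,j):u\perp E\}$. For $f\in C(Z)$ put
\begin{equation}\label{phi}
\Phi_f(P)=\sum_{F}V_j(F)\int_{n(P,F)}f(u,\bar F)\,du ,
\end{equation}
where $F$ runs over the $j$-faces of $P$ and $du$ is $(d-j-1)$-dimensional Hausdorff measure. This is a translation invariant, $j$-homogeneous valuation on $\PP$ \cite{McM}. Hinderer, Hug and Weil \cite{HHW} call these valuations \emph{flag-continuous}. (They use $E^\perp$ in place of $E$ as the second variable.) They call $\Phi_f$ \emph{strongly flag-continuous} if $f=Tg$, where
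\begin{equation}\label{T}
(Tg)(u,E)=\int [M,E]^2\,g(u,M)\,\nu_u(dM).
\end{equation}
Here $g$ is a continuous function of the pairs $(u,M)\in S^{d-1}\times G(d,d-j)$ with $u\in M$, and $\nu_u$ is the invariant probability measure on the subspaces $M$ that contain $u$. The bracket $[M,E]$ is the volume of the parallelepiped spanned by orthonormal bases of $M$ and $E$. Equivalently, it is the factor by which $\Pi_{M^\perp}$ multiplies $j$-volume in $E$.

The extension theorem of \cite[\S4]{HHW} is the first sentence of the following statement.

\begin{theorem}\label{main}
Every strongly flag-continuous valuation on $\PP$ has a unique continuous extension to $\K$. Moreover, there are invertible matrices $A_1,\dots,A_N$, depending only on $d$ and $j$, such that the extension has the form
\begin{equation}\label{formula}
K\longmapsto\sum_{i=1}^N\int_{S^{d-1}}\beta_i(v)\,S_j(A_iK,dv),\qquad \beta_i\in C(S^{d-1}),
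\end{equation}
where $S_j$ is the classical $j$-th area measure.
\end{theorem}

\paragraph{Known proofs and related results.}
The proof in \cite{HHW} constructs flag measures of convex bodies from a local Steiner formula on the affine Grassmannian, using a theorem on the segments in the boundary of a convex body \cite[Corollary 2.3.11]{S}. It then connects these measures with \eqref{T} through an integral-geometric formula of Arbeiter and Z\"ahle \cite{AZ}. The shortest route we know in the literature defines the flag measures as averages of area measures of projections, as done by Hug, T\"urk and Weil \cite{HTW} and by Hug, Rataj and Weil \cite{HRW}. Their continuity is then immediate, but the connection with \eqref{T} still requires that formula or an area--coarea computation. Abardia-Ev\'equoz, Bernig and Dann \cite{ABD} obtain these measures, and others, from differential forms and the normal cycle.

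Formula \eqref{formula} is close in spirit to results of Knoerr \cite{K1,K2}. He writes smooth valuations and smooth area measures in terms of finitely many mixed area measures with ellipsoids, and in \cite{K2} he uses the action of the general linear group for this. Those results rest on deep descriptions of the smooth objects, which we do not need. For $f$ independent of $u$ and $1\le j\le d-2$, Wannerer \cite{W} showed that $\Phi_f$ extends continuously exactly when $f$ is a quadratic form in the Pl\"ucker coordinates of $E$.

\paragraph{What is new.}
The main contribution is the proof of Theorem~\ref{main}, which is contained entirely in Section~\ref{s:main}. It uses no flag measures, integral-geometric formulas or currents. The idea is that a linear map multiplies the contribution of a face to \eqref{phi} by a squared Jacobian, and that the kernel $[M,E]^2$ is itself a squared Jacobian.

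The other two principal results of \cite{HHW} are not needed for this proof, but we reprove them as well. Section~\ref{s:counter} gives a new, explicit flag-continuous valuation that does not extend. Section~\ref{s:steiner} proves the local Steiner formula for flats by the projection method of \cite{HTW}, with Rademacher's theorem replacing the theorem on boundary segments. Finally, Section~\ref{s:cont} shows that every $\Phi_f$ is Hausdorff continuous on $\PP$. Together with Section~\ref{s:counter}, this answers a question in \cite[\S1]{HHW}.

\paragraph{The classical input.}
Theorem~\ref{main} uses one textbook fact \cite[\S4.2]{S}, which is also the starting point of \cite{HHW}. If $b\in C(S^{d-1})$ is regarded as a function on $Z$, then $\Phi_b$ is the restriction to $\PP$ of the continuous translation invariant valuation
\begin{equation}\label{area}
K\longmapsto\binom{d-1}{j}\int_{S^{d-1}}b(u)\,S_j(K,du).
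\end{equation}
We recall why a continuous extension exists in this case. Let $u(K,x)$ be the unit vector pointing to $x$ from its nearest point in $K$. The integral of $b(u(K,x))$ over $\{x:0<\operatorname{dist}(x,K)\le\varepsilon\}$ is continuous in $K$, by dominated convergence. For a polytope it is a polynomial in $\varepsilon$ of degree at most $d$, in which $\varepsilon^{d-j}$ has coefficient $\Phi_b(K)/(d-j)$. This coefficient is a fixed linear combination of the values at $\varepsilon=0,1,\dots,d$.

\section{Proof of the extension theorem}\label{s:main}

For a real $d\times d$ matrix $A$, possibly singular, let $J_A(E)$ be the factor by which $A$ multiplies $j$-volume in $E\in G(d,j)$. If $v_1,\dots,v_j$ is an orthonormal basis of $E$, then
\begin{equation}\label{gram}
J_A(E)^2=\det\big(\langle Av_r,Av_s\rangle\big)_{r,s=1}^j .
\end{equation}
We write $bJ_A^2$ for the function $(u,E)\mapsto b(u)J_A(E)^2$.

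\begin{lemma}\label{change}
Let $A$ be invertible. Extend $b\in C(S^{d-1})$ to $\R^d\setminus\{0\}$ so that it is positively homogeneous of degree $j-d$. Then for every $P\in\PP$,
\[
\Phi_{bJ_A^2}(P)=|\det A|\;\Phi_{b\circ A^\top}(AP).
\]
\end{lemma}

\begin{proof}
By linearity we may assume $b>0$. For a $j$-face $F$ of $P$, polar coordinates in $\bar F^\perp$ give
\[
\int_{n(P,F)}b(u)\,du=(d-j)\vol_{d-j}(C),\qquad C=\{x\in N(P,F)\setminus\{0\}:b(x)\ge1\}.
\]
The $j$-faces of $AP$ are the sets $AF$, and $N(AP,AF)=A^{-\top}N(P,F)$. So the set that plays the role of $C$ for $AP$, $AF$ and $b\circ A^\top$ is $A^{-\top}C$. In orthonormal bases adapted to $\bar F\oplus\bar F^\perp$ in the source and to $A\bar F\oplus(A\bar F)^\perp$ in the target,
\[
A=\begin{pmatrix}X&*\\0&Y\end{pmatrix},\qquad
A^{-\top}=\begin{pmatrix}X^{-\top}&0\\ {*}&Y^{-\top}\end{pmatrix}.
\]
Hence replacing $F,C$ by $AF,A^{-\top}C$ multiplies $V_j(F)\vol_{d-j}(C)$ by
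\[
\frac{|\det X|}{|\det Y|}=\frac{(\det X)^2}{|\det A|}=\frac{J_A(\bar F)^2}{|\det A|}.
\]
Summing over $F$ proves the lemma.
\end{proof}

\begin{lemma}\label{basis}
There are invertible matrices $A_1,\dots,A_N$ and polynomials $c_1,\dots,c_N$ such that $J_A^2=\sum_i c_i(A)J_{A_i}^2$ for every matrix $A$, singular or not.
\end{lemma}

\begin{proof}
By \eqref{gram}, $J_A(E)^2$ is a polynomial of degree $2j$ in the entries of $A$, whose finitely many coefficients are functions of $E$. So $A\mapsto J_A^2$ is a polynomial map into a finite-dimensional space of functions on $G(d,j)$. Let $W$ be the span of its values at invertible matrices. Since $W$ is closed and invertible matrices are dense, $W$ contains all its values. Choose a basis $J_{A_1}^2,\dots,J_{A_N}^2$ of $W$ with each $A_i$ invertible, and let $c_i(A)$ be the coordinates of $J_A^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
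We have $[M,E]=J_{\Pi_{M^\perp}}(E)$. Inserting Lemma~\ref{basis} into \eqref{T} therefore gives
\[
Tg=\sum_{i=1}^N b_iJ_{A_i}^2,\qquad b_i(u)=\int c_i(\Pi_{M^\perp})\,g(u,M)\,\nu_u(dM).
\]
Each $b_i$ is continuous, because the integrand is uniformly continuous and a rotation $\rho$ carries $\nu_u$ to $\nu_{\rho u}$. By Lemma~\ref{change} and \eqref{area}, with $b_i$ extended homogeneously,
\[
\Phi_{Tg}(P)=\binom{d-1}{j}\sum_{i=1}^N|\det A_i|\int_{S^{d-1}}b_i(A_i^\top v)\,S_j(A_iP,dv).
\]
The right side has the form \eqref{formula} and defines a continuous translation invariant valuation on all of $\K$. The extension is unique because $\PP$ is dense.
\end{proof}

For fixed $K$, the value of the extension is linear in $g$. By approximation with polytopes it is non-negative when $g\ge0$. By the Riesz representation theorem it equals $\int g\,d\psi_j(K,\cdot)$ for a finite measure $\psi_j(K,\cdot)$, which is then weakly continuous in $K$. This recovers the continuous extension of the flag measure $\psi_j$ in \cite[\S3]{HHW}.

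\section{Flag-continuity is not sufficient}\label{s:counter}

Alesker \cite{A} proved by representation theory that some $\Phi_f$ do not extend; see \cite{W} for further proofs and references. The proof of the next theorem in \cite[\S2]{HHW} uses the face structure of polytopes inscribed in paraboloids, and finds $f$ by separating two limit measures. We give $f$ explicitly and use the fact that a ball is a Minkowski summand of a sum of discs.

\begin{theorem}\label{counter}
Let $1\le j\le d-2$. There are a smooth function $w$ on $Z$, a body $K\in\K$, and polytopes $P_i\to K$ and $Q_i\to K$ such that $\lim\Phi_w(P_i)$ and $\lim\Phi_w(Q_i)$ exist and differ.
\end{theorem}

Let $P^u$ denote the face of $P$ on which $\langle\cdot,u\rangle$ is maximal. Then $(P+Q)^u=P^u+Q^u$. We first note that
\begin{equation}\label{mono}
\Phi_f(P+Q)\ge\Phi_f(P)\qquad\text{for } f\ge0\text{ and }P,Q\in\PP.
\end{equation}
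Indeed, fix $E\in G(d,j)$. For almost every unit vector $u\in E^\perp$, every difference of vertices of $P$ that is orthogonal to $u$ lies in $E$. For such $u$, either $V_j(P^u)=0$ or $P^u$ is a $j$-face parallel to $E$. Hence
\[
\Phi_f(P)=\sum_{E\in G(d,j)}\int_{S^{d-1}\cap E^\perp}f(u,E)\,V_j(P^u)\,du ,
\]
with finitely many non-zero terms. Since $(P+Q)^u$ contains a translate of $P^u$, this gives \eqref{mono}.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $D_{rs}$ be the unit disc in the coordinate plane spanned by $e_r$ and $e_s$. Put
\[
K=\sum_{r<s}D_{rs},\qquad w(u,E)=w(E)=\prod_{U}J_{\Pi_U}(E)^2,
\]
where $U$ runs over the $j$-dimensional coordinate subspaces. Thus $w$ is the product of the squared Pl\"ucker coordinates, and $0\le w\le1$. By Vandermonde's determinant, $w$ is positive at the span of the vectors $(1^m,2^m,\dots,d^m)$, $0\le m<j$. So its mean $\bar w$ over $G(d,j)$ is positive.

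\emph{The first sequence.} Obtain $P_i\to K$ by replacing each disc with an inscribed regular $i$-gon. A $j$-face $F$ of $P_i$ is a sum of faces of these polygons. As $j\ge1$, the space $\bar F$ contains a non-zero vector of some coordinate plane. As $j\le d-2$, some $U$ is orthogonal to that plane. So $w(\bar F)=0$, and hence $\Phi_w(P_i)=0$.

\emph{The unit ball $B$ is a summand of $K$.} The support function of $D_{rs}$ is $h_{rs}(x)=(x_r^2+x_s^2)^{1/2}\le|x|$. Let $h(x)=\sum_{r<s}h_{rs}(x)-|x|$. At points where no $h_{rs}$ vanishes, differentiation and Lagrange's identity give
\[
\frac{d^2}{dt^2}\Big|_{t=0}h(x+tv)=\sum_{r<s}(x_rv_s-x_sv_r)^2\Big(\frac1{h_{rs}(x)^3}-\frac1{|x|^3}\Big)\ge0 .
\]
So $h$ is convex on every line that misses the subspaces $\{h_{rs}=0\}$. These have codimension two, so such lines are dense, and $h$ is convex by continuity. Being positively homogeneous, $h$ is the support function of some $C\in\K$. Thus $K=B+C$.

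\emph{The second sequence.} Choose polytopes $B_i\to B$ and $C_i\to C$. By \eqref{phi}, the mean of $\Phi_w(\rho B_i)$ over all rotations $\rho$ is $\bar w\,\Phi_1(B_i)$. Rotating each $B_i$ does not affect the convergence to $B$, so we may assume $\Phi_w(B_i)\ge\bar w\,\Phi_1(B_i)$. Then $Q_i=B_i+C_i\to K$, and \eqref{mono} gives
\[
\bar w\,\Phi_1(B_i)\le\Phi_w(Q_i)\le\Phi_1(Q_i).
\]
Since $\Phi_1$ is a positive multiple of $V_j$, both bounds have finite positive limits. So a subsequence of $\Phi_w(Q_i)$ converges to a positive number.
\end{proof}

\section{The local Steiner formula for flats}\label{s:steiner}

Fix $0\le k\le d-1$ and put $q=d-k$. Write $k$-flats as $H=L+y$ with $L\in G(d,k)$ and $y\in L^\perp$. Give them the invariant measure $dH=dy\,dL$, where $dL$ is the invariant probability measure. Let $\delta(K,H)$ be the distance between $K$ and $H$.

If $\delta(K,H)>0$ and exactly one point $x\in K$ is nearest to $H$, put $\pi(K,H)=(x,u,L)$, where $u$ is the unit vector pointing from $x$ to its nearest point in $H$. By compactness, $\delta$ is continuous and the diameter of the set of nearest points is upper semicontinuous. So the domain of $\pi$ is a Borel set and, again by compactness, $\pi$ is continuous on it. For Borel sets $C$ of triples put
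\[
\mu_\varepsilon(K,C)=\int\mathbf 1\{0<\delta(K,H)\le\varepsilon,\ \pi(K,H)\text{ is defined and lies in }C\}\,dH .
\]

\begin{theorem}[{\cite[\S3]{HHW}}]\label{steiner}
For $K\in\K$ there are finite Borel measures $\Theta^{(k)}_m(K,\cdot)$, $0\le m<q$, such that
\begin{equation}\label{st}
\mu_\varepsilon(K,\cdot)=\frac1q\sum_{m=0}^{q-1}\varepsilon^{q-m}\binom qm\Theta_m^{(k)}(K,\cdot)\qquad\text{for all }\varepsilon>0.
\end{equation}
They are concentrated on the triples $(x,u,L)$ such that $u\perp L$ and $u$ is an outer unit normal of $K$ at $x$. They are weakly continuous and additive in $K$, and $K\mapsto\Theta_m^{(k)}(K,C)$ is measurable for every Borel set $C$.
\end{theorem}

For $k=0$, formula \eqref{st} is the classical local Steiner formula, and its coefficients are the support measures $\Theta_m$ \cite[Theorem 4.2.1]{S}. We use this case inside $L^\perp$.

\begin{proof}
Put $K_L=\Pi_{L^\perp}K$, and let $z$ be the point of $K_L$ nearest to $y$. Then $\delta(K,L+y)=|y-z|$, and the points of $K$ nearest to $L+y$ form the fibre $K\cap(z+L)$.

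\emph{The expansion.} Let $C_L$ be the set of pairs $(z,u)$ in $L^\perp$ such that $K\cap(z+L)$ is a single point $x$ and $(x,u,L)\in C$. It is Borel by the compactness argument above. The classical formula for $K_L\subset L^\perp$ shows that the $y$-integral in $\mu_\varepsilon(K,C)$ equals
\[
\frac1q\sum_{m=0}^{q-1}\varepsilon^{q-m}\binom qm\Theta_m(K_L,C_L).
\]
The coefficients are fixed linear combinations of the values at $\varepsilon=1,\dots,q$, so they are bounded and measurable in $L$. Hence $\Theta_m^{(k)}(K,C)=\int\Theta_m(K_L,C_L)\,dL$ defines finite measures that satisfy \eqref{st}. They are fixed linear combinations of $\mu_1,\dots,\mu_q$. So they are concentrated on the stated set, and it suffices to prove continuity and additivity for $\mu_\varepsilon$.

\emph{Almost every flat that misses $K$ has a unique nearest point in $K$.} Fix $H=L+y$. The function $\rho\mapsto\delta(\rho K,H)$ is Lipschitz on $SO(d)$, so it is differentiable almost everywhere by Rademacher's theorem. Let $\rho$ be a point of differentiability with positive value, and let $x,x'\in\rho K$ be nearest to $H$. They lie in one fibre, so $v=x-x'\in L$, and they have the same direction $u\perp L$ to $H$. For a skew-symmetric matrix $X$,
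\[
\delta(e^{tX}\rho K,H)\le\delta(\{e^{tX}x\},H),
\]
with equality at $t=0$. So both sides have the same derivative at $0$, namely $-\langle u,Xx\rangle$. The same holds for $x'$, whence $\langle u,Xv\rangle=0$. Taking $X=uv^\top-vu^\top$ gives $|v|^2=0$. The claim follows by Fubini's theorem, since $dH$ is the image of $d\rho\,dy$ under $(\rho,y)\mapsto\rho^{-1}(L+y)$.

Consequently, for bounded continuous $\phi$ we have $\int\phi\,d\mu_\varepsilon(K,\cdot)=\int I(K,H)\,dH$, where $I(K,H)=\phi(\pi(K,H))$ if $0<\delta(K,H)\le\varepsilon$ and $I(K,H)=0$ otherwise. In the next two steps we discard the null set of flats at which $I$ is undefined for one of the countably many bodies involved.

\emph{Continuity.} Let $K_i\to K$. Discard also the null set of flats $L+y$ with $y$ on the boundary, in $L^\perp$, of $K_L$ or of its $\varepsilon$-neighbourhood. If $y$ is interior to $K_L$, then $H$ meets $K_i$ for large $i$, and $I(K_i,H)=0=I(K,H)$. For the remaining flats, $I(K_i,H)\to I(K,H)$ by the continuity of $\delta$ and $\pi$. The integrands are uniformly bounded and vanish unless $H$ meets a fixed ball, so dominated convergence applies.

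\emph{Additivity.} Let $K\cup K'$ be convex and fix $H$, say with $\delta(K,H)\le\delta(K',H)$. Then $\delta(K\cup K',H)=\delta(K,H)$. A segment joining nearest points of $K$ and $K'$ to $H$ meets $K\cap K'$. Since the distance to $H$ is convex, it follows that $\delta(K\cap K',H)=\delta(K',H)$. Uniqueness of nearest points now gives $I(K\cup K',H)=I(K,H)$ and $I(K\cap K',H)=I(K',H)$. Add these equations and integrate.

\emph{Measurability.} For open $C$, weak continuity makes $K\mapsto\Theta^{(k)}_m(K,C)$ lower semicontinuous. Dynkin's lemma extends measurability to all Borel sets.
\end{proof}

\section{A by-product: continuity on polytopes}\label{s:cont}

Hinderer, Hug and Weil \cite[\S1]{HHW} ask whether every Hausdorff continuous valuation on $\PP$ extends continuously to $\K$. Knoerr \cite[\S1]{K3} recently remarked that constructing a counterexample seems nontrivial. The two lemmas of Section~\ref{s:main}, combined with an argument in the style of Korovkin's theorem, show that the answer is no.

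\begin{theorem}\label{cont}
For every $f\in C(Z)$, the valuation $\Phi_f$ is Hausdorff continuous on $\PP$. In particular, for $1\le j\le d-2$, the valuation $\Phi_w$ of Theorem~\ref{counter} is continuous on $\PP$ and has no continuous extension to $\K$.
\end{theorem}

\begin{proof}
Write \eqref{phi} as $\Phi_f(P)=\int f\,d\tau_P$, where $\tau_P$ is a finite measure on the compact space $Z$. Let $P_i\to P$ in $\PP$. The masses $\tau_{P_i}(Z)=\Phi_1(P_i)$ are bounded, so it suffices to show that every weak limit $\tau$ of a subsequence of $(\tau_{P_i})$ equals $\tau_P$.

By Lemmas~\ref{change} and~\ref{basis} and \eqref{area}, $\Phi_{bJ_A^2}$ is continuous on $\PP$ for every matrix $A$ and every continuous $b$. Therefore
\begin{equation}\label{moments}
\int b(u)J_A(E)^2\,d\tau=\int b(u)J_A(E)^2\,d\tau_P .
\end{equation}
For fixed $A$ this is an equality of two measures on the sphere, so it holds for all bounded Borel $b$. Taking $A$ to be the identity shows that $\tau$ and $\tau_P$ have the same $u$-marginal $\sigma$. This marginal is concentrated on the disjoint sets $U_F=\{u:P^u=F\}$, where $F$ runs over the $j$-faces of $P$.

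Now take $b=\mathbf 1_{U_F}$, and subtract \eqref{moments} for $A=\Pi_{\bar F}$ from \eqref{moments} for the identity. This gives
\[
\int_{u\in U_F}\big(1-J_{\Pi_{\bar F}}(E)^2\big)\,d\tau=\int_{u\in U_F}\big(1-J_{\Pi_{\bar F}}(E)^2\big)\,d\tau_P=0 .
\]
The integrand is non-negative and vanishes only at $E=\bar F$. So $E=\bar F$ for $\tau$-almost all $(u,E)$ with $u\in U_F$. Thus $\tau$, like $\tau_P$, is the image of $\sigma$ under the map sending $u\in U_F$ to $(u,\bar F)$.
\end{proof}

\end{document}
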